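# A short proof of the classification of horospherical invariant measures in higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Kim classified the horospherical invariant Radon measures for Anosov and transverse subgroups of products of rank-one groups. We give a short proof based on one inequality, $\mu(E)\le C\mu(Ec\cup Ec^{-1})$, obtained by swapping two small pieces of the limit set. The inequality yields both the rigidity of invariant measures and the ergodicity of Burger–Roblin measures, for $N$ as well as for $NM$. It also removes the hypertransversality hypothesis from the classification on horospherical foliations of general semisimple groups.

## 1. Introduction

Invariant measures are always Radon, and ergodic ones are nonzero. A measure is *carried by* a set if the complement is null.

### 1.1 The theorem

Let $Z=Z_1\times\dots\times Z_r$ be a product of proper geodesic CAT($-1$) spaces with base point $o$, and put $\partial Z=\prod\partial Z_i$. For $\gamma\in\prod\operatorname{Isom}(Z_i)$ and $\xi\in\partial Z$, define $\kappa(\gamma),\sigma(\gamma,\xi)\in\mathbb R^r$ by
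$$\kappa_i(\gamma)=d(o_i,\gamma o_i),\qquad \sigma_i(\gamma,\xi)=\lim_{z\to\xi_i}\big(d(\gamma^{-1}o_i,z)-d(o_i,z)\big).$$
The horospherical foliation is $\mathcal H=\partial Z\times\mathbb R^r$, with the action $\gamma(\xi,u)=(\gamma\xi,u+\sigma(\gamma,\xi))$.

For $\Gamma<\prod\operatorname{Isom}(Z_i)$, let $\Lambda\subset\partial Z$ be the set of accumulation points of $\Gamma o$. The group is *transverse* if every $\kappa_i$ tends to infinity along every sequence of distinct elements, and distinct points of $\Lambda$ differ in every coordinate. It is *non-elementary* if $\#\Lambda\ge3$.

A point $\xi$ is *conical* if there are distinct $g_n\in\Gamma$ such that $g_no_i$ stays at bounded distance from the ray $[o_i,\xi_i)$ for all $i$. Write $\Lambda_c$ for the set of conical points. A non-elementary transverse group is *Anosov* if $\Lambda_c=\Lambda$. It is *relatively Anosov* if every $\xi\in\Lambda\setminus\Lambda_c$ is a bounded parabolic point, so that its stabilizer acts cocompactly on $\Lambda\setminus\{\xi\}$.

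For a linear form $\psi$ on $\mathbb R^r$, a probability measure $\nu$ on $\Lambda$ is *$\psi$-conformal* if $d\gamma_*\nu/d\nu=e^{-\psi(\sigma(\gamma^{-1},\cdot))}$ for all $\gamma\in\Gamma$. Equivalently, the measure
$$d\mu_\nu(\xi,u)=e^{\psi(u)}\,d\nu(\xi)\,du$$
is $\Gamma$-invariant. We call $\nu$ *of divergence type* if $\sum_\gamma e^{-s\psi(\kappa(\gamma))}$ has critical exponent $1$ and diverges at $s=1$. The dimension of $\nu$ has been absorbed into $\psi$.

**Theorem A** (see [CK1, Theorems 4.4 and 5.1]). *Let $\Gamma$ be non-elementary and transverse.*

1. *Suppose the translation vectors of the loxodromic elements generate a dense subgroup of $\mathbb R^r$. Then the ergodic invariant measures carried by $\Lambda_c\times\mathbb R^r$ are exactly the multiples of the $\mu_\nu$ with $\nu$ of divergence type.*
2. *An ergodic invariant measure carried by $(\partial Z\setminus\Lambda)\times\mathbb R^r$ is a multiple of the counting measure on a closed orbit. If $\Gamma$ is relatively Anosov, the same holds on $(\partial Z\setminus\Lambda_c)\times\mathbb R^r$.*

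Now let $G$ be a product of $r$ connected simple real algebraic groups of rank one, let $Z$ be its symmetric space, and let $P=MAN$ be a minimal parabolic subgroup. As in [LLLO], whose setting [CK1] adopts, factors $\mathrm{PSL}_2(\mathbb R)$ are allowed but factors $\mathrm{SL}_2(\mathbb R)$ are not, so that $M$ is connected. Remark 7 treats the excluded case.

We have $G/P=\partial Z$ and $G/NM=\mathcal H$. The *Burger–Roblin measure* of $\nu$ is the $NM$-invariant measure on $\Gamma\backslash G$ corresponding to $\mu_\nu$. The recurrence locus $\mathcal R_\Gamma$ consists of the $x\in\Gamma\backslash G$ such that $x\exp(u_n)$ is bounded for some sequence $u_n\in\mathbb R^r=\operatorname{Lie}A$ tending to $+\infty$ in every coordinate. In other words, $\mathcal R_\Gamma=\{\Gamma g:gP\in\Lambda_c\}$.

**Theorem B** ([CK1, Theorems 1.4 and 1.9, Corollaries 1.6 and 1.10]). *Let $\Gamma<G$ be Zariski dense and transverse.*

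1. *Up to scalars, the following coincide: the ergodic $N$-invariant measures carried by $\mathcal R_\Gamma$; the ergodic $NM$-invariant measures carried by $\mathcal R_\Gamma$; and the Burger–Roblin measures of divergence-type conformal measures on $\Lambda$.*
2. *If $\Gamma$ is Anosov or relatively Anosov, every other ergodic $N$- or $NM$-invariant measure on $\Gamma\backslash G$ is carried by a closed $NM$-orbit outside $\mathcal R_\Gamma$.*

For Anosov $\Gamma$, the set $\mathcal R_\Gamma$ is the $P$-minimal set $\mathcal E_\Gamma=\{\Gamma g:gP\in\Lambda\}$, and every conformal measure on $\Lambda$ is of divergence type by (Q1) below.

### 1.2 Earlier work and what is new

In rank one, the classification for geometrically finite groups is due to Burger [Bu], Roblin [Ro] and Winter [Wi]. In higher rank, Lee–Oh [LO1, LO2] and Kim [Ki] proved the ergodicity of Burger–Roblin measures. Landesberg–Lee–Lindenstrauss–Oh [LLLO] classified the measures on directionally recurrent sets. Theorems A and B are due to Choi and Kim [CK1]. Their sequel [CK2] treats hypertransverse subgroups of arbitrary semisimple groups and describes [CK1] as the simpler case of the argument. I know of no other proof.

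The proof in [CK1] develops alignment and squeezing of geodesics simultaneously in all factors. It uses an extension lemma to show that invariant measures live on "guided limit sets". A second argument on those sets gives quasi-invariance under translations. Both arguments import claims from [CK3]. Ergodicity is then proved through essential values, and $N$-ergodicity is quoted from [LO2, Ki].

**What is new here is the proof.** We replace all of these steps by a covering lemma (Lemma 2) and one inequality (Proposition 3), neither of which involves geodesics. The proof also gives Theorem C in §7, which extends the classification of [CK2] on horospherical foliations to all Zariski dense transverse groups.

The idea is easiest to see for infinite words. Suppose a block $w$ occurs infinitely often, and let $w'$ be another block. Replacing the first late occurrence of $w$ by $w'$ is not a boundedly finite-to-one operation. So look instead for the first late occurrence of *either* block, and exchange it for the other. Overlaps aside, this is an involution. It shifts the cocycle by some $c$ or by $c^{-1}$. We cannot tell which, but either one suffices for quasi-invariance. In particular, we never need to show that a prescribed block occurs, which is the role of guided limit sets.

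Proving quasi-invariance by changing words far out goes back to [ANSS] and to Sarig [Sa1, Sa2]. Conjugates $\gamma^{-1}h\gamma$ are used for this purpose in [LL, LLLO, CK1], and Lemma 4 is a form of the almost surely constant "scenery" of [LL, LLLO]. Working with a convergence action and a Gromov product follows [BCZZ].

### 1.3 Results quoted

Apart from standard facts, we use three results. All three also underlie the proof in [CK1], the third through [LO2].

* **(Q1) Hopf–Tsuji–Sullivan dichotomy.** For a non-elementary transverse group, a conformal measure on $\Lambda$ is carried by $\Lambda_c$ if and only if it is of divergence type, and it is then ergodic. See [BCZZ, Theorem 1.3 and §1.3], and [CZZ] for Lie groups. We check the hypothesis of [BCZZ] in §5.
* **(Q2) Benoist** [Be]. In a Zariski dense subgroup of a connected semisimple real algebraic group, the Jordan projections (translation vectors) of the loxodromic elements generate a dense subgroup of $\operatorname{Lie}A$.
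* **(Q3) Guivarc'h–Raugi** ([GR, Theorem 1.9], as stated in [LO2, Proposition 3.6]). Let $\Gamma<G$ be discrete and Zariski dense, let $N^-$ be opposite to $N$, and let $w_0$ be the longest Weyl element. If $qP,qw_0P\in\Lambda$, then the closed group generated by the $MA$-components of the elements of $q^{-1}\Gamma q\cap N^-MAN$ contains $M^\circ A$.

## 2. A covering lemma

In §§2–4, $\Gamma$ is any countable group acting minimally by Lipschitz homeomorphisms on an infinite compact metric space $\Lambda$ of diameter at most $1$. In particular, $\Lambda$ has no isolated points and is uncountable. We assume a metric form of the convergence property.

**(C)** Every sequence of distinct elements of $\Gamma$ has a subsequence $(k_n)$ with points $p^\pm\in\Lambda$ such that, on each compact subset of $\Lambda\setminus\{p^-\}$, the maps $k_n$ converge uniformly to $p^+$ and their Lipschitz constants tend to $0$. The same holds for $k_n^{-1}$ with $p^+$ and $p^-$ interchanged.

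**Lemma 1.** *Let $U,V,W\subset\Lambda$ be compact, with $U\cap V=\emptyset$ and $W\subset\operatorname{int}V$. Let $0<t<1$, and call $k\in\Gamma$ a contraction if $kV\subset V$ and $k|_V$ is $t$-Lipschitz. Then the set*
$$F=\{k\in\Gamma:\ kU\cap U\ne\emptyset,\ kW\cap W\neq\emptyset,\ \text{neither }k\text{ nor }k^{-1}\text{ is a contraction}\}$$
*is finite.*

*Proof.* Otherwise take distinct $k_n\in F$ as in (C). Since $k_nU$ meets $U$, one of $p^\pm$ lies in $U$. As $F=F^{-1}$, we may assume $p^-\in U$. Then $k_n\to p^+$ uniformly on $V$, with Lipschitz constants tending to $0$. Since $k_nW$ meets $W$, we have $p^+\in W\subset\operatorname{int}V$. So $k_n$ is eventually a contraction, which is impossible. ∎

For $\omega\in\Lambda$, put $\Lambda_\omega=\Lambda\setminus\{\omega\}$.

**Lemma 2.** *Let $U,W\subset\Lambda$ be disjoint compact sets, and let $f:\Lambda\to[0,4]$ be Lipschitz and vanish outside $W$. Let $S\subset\Gamma$ satisfy $S\omega\subset U$. Let $\alpha,\beta$ be Radon measures on $\Lambda_\omega$ such that*
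$$\int f\circ\gamma\,d\alpha\le\int f\circ\gamma\,d\beta\qquad\text{for all }\gamma\in S.$$
*Let $K\subset\Lambda_\omega$ be compact, and suppose that every $\xi\in K$ satisfies:*

$(*)$ *for every $n$ there is $\gamma\in S$ with $f(\gamma\xi)>1$ and $\operatorname{diam}\gamma^{-1}W<1/n$.*

*Then $\alpha(K)\le6\beta(K)$.*

*Proof.* Choose a compact neighbourhood $V$ of $W$ disjoint from $U$, and $t\in(0,1)$ with $\operatorname{Lip}(f)\sum_{j\ge1}t^j\le1$. Let $F$ be as in Lemma 1.

Join distinct $\gamma,\gamma'\in S$ when $\gamma'\gamma^{-1}\in F$. This graph has bounded degree, so it has a proper colouring with finitely many colours. Each point of $K$ satisfies $(*)$ within a single colour class, and for each colour this is a Borel condition. Partition $K$ accordingly and use inner regularity. We may thus assume that $\gamma'\gamma^{-1}\notin F$ for all distinct $\gamma,\gamma'\in S$.

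Let $O\subset\Lambda_\omega$ be an open set containing $K$. By $(*)$ and compactness, there is a finite $T\subset S$ such that $\gamma^{-1}W\subset O$ for all $\gamma\in T$ and
$$\Phi:=\sum_{\gamma\in T}f\circ\gamma\ \ge1\quad\text{on }K.$$
Take $T$ minimal under inclusion. We claim that $\Phi\le6$ everywhere.

Fix $\xi$ with $\Phi(\xi)>0$, and consider the $\gamma\in T$ with $\gamma\xi\in W$. For two distinct such elements, $\gamma'\gamma^{-1}$ sends $\gamma\omega\in U$ into $U$ and $\gamma\xi\in W$ into $W$. Hence it or its inverse is a contraction. Contractions form a semigroup that does not contain the identity, so this totally orders the elements in question. List them as $\gamma_0,\dots,\gamma_m$, with each $\gamma_j\gamma_{j-1}^{-1}$ a contraction. Then $\gamma_j\gamma_0^{-1}$ is $t^j$-Lipschitz on $V$.

By minimality of $T$, some $\xi'\in K$ has $\sum_{\gamma\in T\setminus\{\gamma_0\}}f(\gamma\xi')<1$. This forces $\gamma_0\xi'\in W$, so $d(\gamma_j\xi,\gamma_j\xi')\le t^j$. Therefore
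$$\Phi(\xi)\le f(\gamma_0\xi)+\sum_{j=1}^m f(\gamma_j\xi')+\operatorname{Lip}(f)\sum_{j\ge1}t^j\le4+1+1,$$
which proves the claim.

It follows that $\alpha(K)\le\int\Phi\,d\alpha\le\int\Phi\,d\beta\le6\beta(O)$. Outer regularity finishes the proof. ∎

## 3. The swap inequality

Let $L=A\times M$, where $A\cong\mathbb R^r$ and $M$ is a compact Lie group. Let $\pi:X\to\Lambda$ be a principal $L$-bundle, with $L$ acting on the right. Suppose the action of $\Gamma$ lifts to a continuous action on $X$ that commutes with $L$. Only the statements about $N$ require a nontrivial $M$. Everywhere else, $X=\Lambda\times\mathbb R^r$.

We assume that removing a point of $\Lambda$ trivializes the bundle in a natural way.

**(D)** There is a jointly continuous function $D_\eta(x,x')\in L$, defined for $x,x'\in X$ and $\eta\in\Lambda\setminus\{\pi x,\pi x'\}$, such that
$$D_\eta(x,x\ell)=\ell,\qquad D_\eta(x,x')D_\eta(x',x'')=D_\eta(x,x''),\qquad D_{\gamma\eta}(\gamma x,\gamma x')=D_\eta(x,x').$$

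Since $A$ is central, (D) gives $D_\eta(xa,x'a)=D_\eta(x,x')$ for $a\in A$.

Call $(\eta,y)\in\Lambda\times X$ *admissible* if $\eta\ne\pi y$. For such a pair, let $X(\eta,y)$ be the set of $x\in X$ for which there are $\gamma_n\in\Gamma$ and $a_n\in A$ with
$$\gamma_nxa_n\to y,\qquad\gamma_n\to\eta\ \text{ locally uniformly on }\Lambda\setminus\{\pi x\}.\tag{1}$$

In this general setting, $\xi\in\Lambda_c$ means that there are $\gamma_n\in\Gamma$ and $\eta\neq\zeta$ with $\gamma_n\xi\to\zeta$ and $\gamma_n\to\eta$ locally uniformly off $\xi$. Since $X/A$ is compact, $\pi^{-1}\Lambda_c$ is the union of the sets $X(\eta,y)$.

**Proposition 3.** *There is a constant $C$, depending only on $L$, with the following property. Let $(\eta,y)$ be admissible, let $h\in\Gamma$ satisfy $h\pi y\ne\eta$, and put $c=D_\eta(y,hy)$. Then*
$$\mu(E)\le C\,\mu(Ec\cup Ec^{-1})$$
*for every $\Gamma$-invariant measure $\mu$ on $X$ and every Borel set $E\subset X(\eta,y)$.*

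*Proof.* **Set-up.** As $\Lambda$ is uncountable, some fibre $\pi^{-1}\omega$ is null. By inner regularity, we may assume that $E$ is compact and misses this fibre. Fix $x_*$ outside the fibre, and identify $\pi^{-1}\Lambda_\omega$ with $\Lambda_\omega\times L$ by $x\mapsto(\pi x,D_\omega(x_*,x))$. In these coordinates,
$$D_\omega\big((\xi,\ell),(\xi',\ell')\big)=\ell^{-1}\ell'.$$

Realize $M$ as a group of orthogonal matrices. Then $L$ is a subset of a Euclidean space, and the induced metric is bi-invariant. Write $B(\ell,\varepsilon)$ for its closed balls.

Fix $\varepsilon>0$ and put $\zeta=\pi y$. The equation $D_{\eta'}(y',z)=e$ determines $z$ as a continuous function of $(\eta',y',\pi z)$, whose value at $(\eta,y,\zeta)$ is $y$. So there are compact neighbourhoods $U$ of $\eta$, $Y$ of $y$ and $W_0$ of $\zeta$, with $U$ disjoint from $\pi Y$ and from $W:=W_0\cup hW_0$, such that
$$\eta'\in U,\ \ y'\in Y,\ \ \pi z\in W_0,\ \ D_{\eta'}(y',z)=e\quad\Longrightarrow\quad D_{\eta'}(z,hz)\in B(c,\varepsilon).\tag{2}$$
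Choose a Lipschitz function $f_0:\Lambda\to[0,2]$ that vanishes outside $W_0$ and has $f_0(\zeta)=2$. Put $f_1=f_0\circ h^{-1}$ and $f=f_0+f_1$.

**The swap.** Fix $\ell_0\in L$, and set
$$B=B(\ell_0,\varepsilon),\qquad B'=B(\ell_0,4\varepsilon)\,c\ \cup\ B(\ell_0,4\varepsilon)\,c^{-1}.$$
Define Radon measures on $\Lambda_\omega$ by $\alpha=\mu(\,\cdot\times B)$ and $\beta=\mu(\,\cdot\times B')$. Let
$$S=\{\gamma\in\Gamma:\ \gamma\omega\in U,\text{ and }\gamma xa\in Y\text{ for some }x\in\Lambda_\omega\times B,\ a\in A\}.$$

Take $\gamma\in S$, with $x=(\xi_1,\ell_1)$ and $a$ as in this definition, and put $s=\gamma^{-1}h\gamma$. For $\xi\in\gamma^{-1}W_0$, the point $x'=(\xi,\ell_1)$ satisfies $D_\omega(x,x')=e$. Applying (2) with $\eta'=\gamma\omega$, $y'=\gamma xa$ and $z=\gamma x'a$ gives
$$c':=D_\omega(x',sx')=D_{\gamma\omega}(z,hz)\in B(c,\varepsilon).$$
Since $s$ commutes with $L$, we get, for all $\ell\in L$,
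$$s(\xi,\ell)=(s\xi,\ \ell_1c'\ell_1^{-1}\ell),\qquad s^{-1}(s\xi,\ell)=(\xi,\ \ell_1c'^{-1}\ell_1^{-1}\ell).$$
If $\ell\in B$, then $\ell_1c'^{\pm1}\ell_1^{-1}\ell$ is within $\varepsilon+\varepsilon+2\varepsilon$ of $\ell_0c^{\pm1}$. Hence
$$s(\gamma^{-1}W_0\times B)\subset\gamma^{-1}hW_0\times B',\qquad s^{-1}(\gamma^{-1}hW_0\times B)\subset\gamma^{-1}W_0\times B'.$$

Now $s$ preserves $\mu$, and $f_1\circ\gamma\circ s=f_0\circ\gamma$. The two inclusions therefore give
$$\int f_0\circ\gamma\,d\alpha\le\int f_1\circ\gamma\,d\beta,\qquad\int f_1\circ\gamma\,d\alpha\le\int f_0\circ\gamma\,d\beta.$$
Adding them puts the same function on both sides:
$$\int f\circ\gamma\,d\alpha\le\int f\circ\gamma\,d\beta\qquad\text{for all }\gamma\in S.$$

**Covering.** Let $K=\pi(E\cap(\Lambda_\omega\times B))$. Given $\xi\in K$, choose $x\in E\cap(\Lambda_\omega\times B)$ over $\xi$, and take $\gamma_n$ as in (1). For large $n$ we have $\gamma_n\in S$ and $f(\gamma_n\xi)>1$. Also, $\gamma_n$ eventually maps the complement of any given neighbourhood of $\xi$ into $U$, so $\gamma_n^{-1}W$ shrinks to $\xi$. Thus $(*)$ holds, and Lemma 2 gives
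$$\mu\big(E\cap(\Lambda_\omega\times B)\big)\le\alpha(K)\le6\,\mu(K\times B').\tag{3}$$
Note that $K\times B'\subset E_\varepsilon c\cup E_\varepsilon c^{-1}$, where $E_\varepsilon=E\cdot B(e,5\varepsilon)$.

Finally, let $\ell_0$ run through a maximal $\varepsilon$-separated subset of $L$. The balls $B$ cover $L$. By Euclidean packing, the sets $B'$ overlap with multiplicity at most some $C_0$ depending only on $L$. Summing (3) gives $\mu(E)\le6C_0\,\mu(E_\varepsilon c\cup E_\varepsilon c^{-1})$. As $\varepsilon\to0$, the compact sets $E_\varepsilon$ decrease to $E$, and the result follows. ∎

**Lemma 4.** *Let $\mu\neq0$ be carried by $\pi^{-1}\Lambda_c$. Suppose every $\Gamma\times A$-invariant Borel set is null or conull. Then some $X(\eta,y)$ is a conull Borel set.*

*Proof.* Fix a metric on $X$. For a compact set $Q$ of admissible pairs, let $X(Q)=\bigcup_{(\eta,y)\in Q}X(\eta,y)$. By compactness, $x\in X(Q)$ if and only if, for each $n$, there are $\gamma\in\Gamma$, $a\in A$ and $(\eta,y)\in Q$ such that
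$$d(\gamma xa,y)<1/n,\qquad\text{and}\qquad d(\gamma\xi,\eta)<1/n\ \text{ whenever }d(\xi,\pi x)\ge1/n.$$
For each $n$ this is an open condition on $x$, so $X(Q)$ is Borel. It is $\Gamma\times A$-invariant, hence null or conull.

The admissible pairs form a $\sigma$-compact space, so some $X(Q)$ is conull. Repeated subdivision gives nested compact sets $Q_j$, shrinking to one pair $(\eta,y)$, with every $X(Q_j)$ conull. By the criterion above, $\bigcap_jX(Q_j)=X(\eta,y)$. ∎

Let $L(\eta,y)$ be the closed subgroup of $L$ generated by the elements $D_\eta(y,hy)$, for $h\in\Gamma$ with $h\pi y\ne\eta$.

**Corollary 5.** *Let $\mu$ be an ergodic invariant measure carried by $\pi^{-1}\Lambda_c$. Then there are an admissible pair $(\eta,y)$ and a continuous homomorphism $\chi:L(\eta,y)\to\mathbb R_{>0}$ such that $\mu(E\ell)=\chi(\ell)\mu(E)$ for all Borel $E$ and all $\ell\in L(\eta,y)$.*

*Proof.* Each measure $\mu^\ell(E):=\mu(E\ell)$ is invariant and ergodic, so it is either proportional or singular to $\mu$. The map $\ell\mapsto\mu^\ell$ is vaguely continuous. Hence the $\ell$ for which $\mu^\ell$ is proportional to $\mu$ form a closed subgroup $H$, and the ratio is a continuous character of $H$.

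Take $(\eta,y)$ from Lemma 4. For each generator $c$ of $L(\eta,y)$, Proposition 3 gives $\mu\le C(\mu^c+\mu^{c^{-1}})$. So $c$ or $c^{-1}$ lies in $H$, and therefore both do. ∎

## 4. Classification for cocycles

Let $\sigma:\Gamma\times\Lambda\to\mathbb R^r$ be a continuous cocycle. Define the action on $X=\Lambda\times\mathbb R^r$, conformal measures and $\mu_\nu$ as in §1.1. A *period* is a vector $\sigma(\varphi,\xi)$ with $\varphi\xi=\xi$. We assume that there is a Gromov product.

**(G)** There is a continuous $\mathbb R^r$-valued function $\mathcal G$ on pairs of distinct points of $\Lambda$ such that $\mathcal G(\gamma\eta,\gamma\xi)-\mathcal G(\eta,\xi)-\sigma(\gamma,\xi)$ does not depend on $\xi$.

Then (D) holds for $L=\mathbb R^r$, with
$$D_\eta\big((\xi,u),(\xi',u')\big)=\big(u'-\mathcal G(\eta,\xi')\big)-\big(u-\mathcal G(\eta,\xi)\big).$$

**Theorem 6.** *Assume (C) and (G), and suppose the periods generate a dense subgroup of $\mathbb R^r$. Then the ergodic invariant measures carried by $\Lambda_c\times\mathbb R^r$ are exactly the multiples of the $\mu_\nu$, where $\nu$ is an ergodic conformal measure carried by $\Lambda_c$.*

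*Proof.* We first show that $L(\eta,y)=\mathbb R^r$ for every admissible pair. Let $\sigma(\varphi,\xi)$ be a period. Conjugation does not change it, so we may assume $\xi\ne\eta$. By minimality, choose $k_n\in\Gamma$ with $\xi_n:=k_n\pi y\to\xi$. For large $n$, the group $L(\eta,y)$ contains
$$D_\eta(y,\varphi k_ny)-D_\eta(y,k_ny)=\sigma(\varphi,\xi_n)-\mathcal G(\eta,\varphi\xi_n)+\mathcal G(\eta,\xi_n),$$
which tends to $\sigma(\varphi,\xi)$. So $L(\eta,y)$ contains all periods and equals $\mathbb R^r$.

*Rigidity.* Let $\mu$ be an ergodic invariant measure carried by $\Lambda_c\times\mathbb R^r$. By Corollary 5, there is a linear form $\psi$ such that $e^{-\psi(u)}\mu$ is translation invariant. It therefore equals $\nu\otimes du$ for a finite measure $\nu$, which we normalize by scaling $\mu$. Since $\mu$ is invariant and ergodic, $\nu$ is $\psi$-conformal and ergodic.

*Ergodicity.* Let $\nu$ be ergodic, conformal and carried by $\Lambda_c$. Lemma 4 applies to $\mu_\nu$ and gives a conull set $X(\eta,y)$. Let $I\subset X$ be a $\Gamma$-invariant Borel set, and let $c$ be a generator of $L(\eta,y)$. The set
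$$E=\big(I\setminus(I+c)\big)\cap X(\eta,y)$$
is $\Gamma$-invariant. It is disjoint from $E+c$, hence also from $E-c$. Proposition 3, applied to the invariant measure $\mu_\nu|_E$, gives $\mu_\nu(E)=0$.

Doing the same for the complement of $I$, we find that $I+c=I$ up to null sets. The translations with this property form a closed group, which must then be $\mathbb R^r$. So $I$ agrees almost everywhere with a set $J\times\mathbb R^r$, and it is null or conull because $\nu$ is ergodic. ∎

## 5. Proof of Theorem A

**The hypotheses.** Let $(\cdot\,|\,\cdot)\in\mathbb R^r$ be the vector of Gromov products at $o$. Directly from the definitions,
$$\sigma(\gamma,\xi)=\kappa(\gamma)-2(\gamma^{-1}o\,|\,\xi),\qquad 2(\gamma\eta\,|\,\gamma\xi)=2(\eta\,|\,\xi)+\sigma(\gamma,\eta)+\sigma(\gamma,\xi).\tag{4}$$
Distinct points of $\Lambda$ differ in every coordinate, so $\mathcal G=2(\cdot\,|\,\cdot)$ is finite and continuous on distinct pairs. It satisfies (G) by (4).

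By transversality, $\Gamma$ acts properly on each $Z_i$, and $\Lambda$ projects homeomorphically onto the limit set in $\partial Z_i$. Thus $\Lambda$ is infinite and minimal. Give it the visual metric $e^{-(\eta_1|\xi_1)}$ of the first factor [Bo]. By (4), $\Gamma$ acts by Lipschitz maps.

Any sequence of distinct elements has a subsequence with $k_n^{\pm1}o\to p^\pm\in\Lambda$, and then $k_n^{\pm1}\to p^\pm$ locally uniformly off $p^\mp$. The first formula in (4) gives
$$\sigma(k_n,\cdot)=\kappa(k_n)+O(1)\quad\text{on compact subsets of }\Lambda\setminus\{p^-\}.\tag{5}$$
The second formula then shows that the Lipschitz constants on these sets tend to $0$. The same applies to $k_n^{-1}$, so (C) holds.

The definitions of $\Lambda_c$ in §1.1 and §3 agree. Indeed, with $\gamma_n=g_n^{-1}$, both say that $\gamma_no$ and $\gamma_n\xi$ converge, along some sequence, to points of $\Lambda$ that differ in every coordinate.

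To apply (Q1) to a $\psi$-conformal measure $\nu$, [BCZZ] requires $\psi\circ\sigma$ to be an *expanding* cocycle. By (5), this amounts to $\psi(\kappa(k_n))\to+\infty$ for distinct $k_n$. Suppose instead that $\psi(\kappa(k_n))$ is bounded above along a sequence as in (C). Since $\nu$ has full support, there are disjoint compact sets $V_1,V_2\subset\Lambda\setminus\{p^-\}$ of positive measure. By (5) and conformality, both $\nu(k_nV_j)$ stay bounded away from $0$. But both sets shrink to $p^+$, and at most one of them contains $p^+$, so $\min_j\nu(k_nV_j)\to0$. This is a contradiction.

**Part 1.** The translation vector of a loxodromic element is its period at its attracting fixed point. So part 1 follows from Theorem 6 and (Q1).

**Part 2.** For an ergodic measure, almost every orbit is dense in the support. It therefore suffices to show that the orbits in question are closed. By (4), for any $\xi\in\partial Z$,
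$$\text{if the }\gamma_n\text{ are distinct and }\sigma(\gamma_n,\xi)\text{ is bounded, then }\gamma_n^{-1}o\to\xi.\tag{6}$$
In particular, $\Gamma(\xi,u)$ is closed when $\xi\notin\Lambda$.

Now let $\Gamma$ be relatively Anosov and let $\xi\in\Lambda\setminus\Lambda_c$. Every $g$ in the stabilizer $\Gamma_\xi$ has $\sigma(g,\xi)=0$. Otherwise $g$ would be loxodromic on some factor, and its powers would make $\xi$ conical. Thus $\Gamma_\xi$ fixes $(\xi,u)$.

Suppose that distinct points $\gamma_n(\xi,u)$ converge to $(\zeta,v)$, and choose $\omega\in\Lambda\setminus\{\zeta\}$. Multiplying $\gamma_n$ on the right by elements of $\Gamma_\xi$, we may assume that $\gamma_n^{-1}\omega$ stays in a compact subset of $\Lambda\setminus\{\xi\}$. Pass to a subsequence as in (C). Then $p^-=\xi$ by (6), and hence $p^+=\omega\ne\zeta$. So $\xi$ is conical, a contradiction. ∎

## 6. Proof of Theorem B

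Scale the factors of $Z$ so that they are CAT($-1$). For $R=N$ or $R=NM$, we use the standard correspondence between $R$-invariant measures on $\Gamma\backslash G$ and $\Gamma$-invariant measures on $G/R$. It preserves ergodicity.

Since $G/NM=\mathcal H$, the statements about $NM$ follow from Theorem A and (Q2). The proper map $G/N\to G/NM$ pushes ergodic invariant measures forward to ergodic invariant measures, so part 2 also holds for $N$.

It remains to prove part 1 for $N$. Let $X=\{gN:gP\in\Lambda\}$, a principal bundle over $\Lambda$ with group $L=MA$. Let $b:N^-LN\to L$ be the middle component. For $\eta=qw_0P\in\Lambda$, set
$$D_\eta(gN,g'N)=b(q^{-1}g)^{-1}\,b(q^{-1}g').$$
This is defined because every point of $\Lambda\setminus\{\eta\}$ is opposite to $\eta$. The element $q$ is determined up to right multiplication by $LN^-$, and changing it multiplies both values of $b$ on the left by the same element. So $D$ is well defined, and (D) follows from the formula.

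An admissible pair can be written as $(\eta,y)=(qw_0P,qN)$, and then $D_\eta(y,hy)=b(q^{-1}hq)$. Since $M$ is connected, (Q3) gives $L(\eta,y)=MA$. A compact group has no nontrivial continuous homomorphism to $\mathbb R_{>0}$. So Corollary 5 shows:

> Every ergodic invariant measure on $X$ carried by $\pi^{-1}\Lambda_c$ is $M$-invariant.

An ergodic $N$-invariant measure carried by $\mathcal R_\Gamma$ is therefore $NM$-invariant and $NM$-ergodic. Hence it is a multiple of the Burger–Roblin measure of some $\nu$ of divergence type.

Conversely, let $\nu$ be of divergence type. The $\Gamma$-invariant measures on $X$ that project to $\mu_\nu$ form a nonempty, convex, vaguely compact set. Let $\mu$ be an extreme point. For an invariant Borel set $I$, the measure $\mu|_I$ projects to $t\mu_\nu$ for some $t\in[0,1]$, because $\mu_\nu$ is ergodic. Extremality forces $t\in\{0,1\}$. Thus $\mu$ is ergodic, and hence $M$-invariant. So $\mu$ is the Burger–Roblin measure of $\nu$, which is therefore $N$-ergodic. ∎

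**Remark 7.** If factors $\mathrm{SL}_2(\mathbb R)$ are allowed, part 2 and the statements about $NM$ hold with the same proof. For an ergodic $N$-invariant measure $\mu$ carried by $\mathcal R_\Gamma$, the argument gives $M^\circ$-invariance. The sum of the finitely many $M/M^\circ$-translates of $\mu$ is then $NM$-invariant and $NM$-ergodic. So, up to a scalar, $\mu$ is one of the finitely many $N$-ergodic components of a Burger–Roblin measure. This is the right conclusion for disconnected $M$, where Burger–Roblin measures need not be $N$-ergodic [LO2, Theorem 1.1].

## 7. Arbitrary semisimple groups

Let $G$ be any connected semisimple real algebraic group, with Cartan projection $\kappa$ and opposition involution $\mathrm i$. Let $\theta$ be a nonempty set of simple roots, and put $\Theta=\theta\cup\mathrm i\theta$. A subgroup $\Gamma$ is *$P_\theta$-transverse* if $\alpha(\kappa(\gamma_n))\to\infty$ for all $\alpha\in\theta$ and all sequences of distinct elements, and distinct points of its limit set $\Lambda\subset G/P_\Theta$ are opposite. Then $\Lambda$ projects homeomorphically onto the limit set in $G/P_\theta$.

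The $\theta$-horospherical foliation is $G/P_\theta\times\mathfrak a_\theta$, with the action defined by the partial Iwasawa cocycle $\sigma_\theta$. Choi and Kim [CK2] classify the ergodic invariant measures on its conical part when $\Gamma$ is *hypertransverse*. This means that $\Gamma$ also acts properly on a proper geodesic Gromov hyperbolic space, with limit set equivariantly homeomorphic to $\Lambda$. Theorem 6 needs no such space.

**Theorem C.** *Let $\Gamma<G$ be Zariski dense and $P_\theta$-transverse. The ergodic invariant measures carried by $\Lambda_c\times\mathfrak a_\theta$ are exactly the multiples of the measures $e^{\psi(u)}d\nu\,du$, where $\psi\in\mathfrak a_\theta^*$ and $\nu$ is an ergodic $\psi$-conformal measure carried by $\Lambda_c$.*

*Proof.* We check the hypotheses of Theorem 6. By Zariski density, $\Lambda$ is infinite and minimal. Give it the distance induced by a Riemannian metric on $G/P_\Theta$ that is invariant under the maximal compact subgroup and has diameter at most $1$.

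For (C), write distinct elements in Cartan form, $\gamma_n=k_n\exp(\kappa(\gamma_n))k_n'$, and assume $k_n\to k$ and $k_n'\to k'$. The points $p^+=kP_\Theta$ and $p^-=k'^{-1}w_0P_\Theta$ lie in $\Lambda$. If $V\subset\Lambda\setminus\{p^-\}$ is compact, then $k_n'V$ eventually stays in a compact subset of the open cell of flags opposite to $w_0P_\Theta$. In exponential coordinates on this cell, $\exp\kappa(\gamma_n)$ acts linearly, with norm tending to $0$. This, and the same argument for $\gamma_n^{-1}$, gives (C).

For (G), take the projection to $\mathfrak a_\theta$ of the usual Gromov product
$$\mathcal G(qw_0P_\Theta,\,qP_\Theta)=\sigma_\Theta(q,P_\Theta)+\mathrm i\,\sigma_\Theta(q,w_0P_\Theta).$$
By the cocycle identity, it satisfies $\mathcal G(g\eta,g\xi)-\mathcal G(\eta,\xi)=\sigma_\Theta(g,\xi)+\mathrm i\,\sigma_\Theta(g,\eta)$.

Finally, the periods include the projections to $\mathfrak a_\theta$ of the Jordan projections of loxodromic elements. These generate a dense subgroup by (Q2). ∎
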